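\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Odoni--Juul theorem on generic iterates]{A short proof of the Odoni--Juul theorem on generic iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Odoni, in characteristic $0$, and Juul, in general, proved that the $n$-th iterate of the generic monic polynomial of degree $d$ has the $n$-th wreath power of $S_d$ as its Galois group, provided $d$ and the characteristic are not both $2$. Juul proved the same for the generic rational function, with no exception. We give one short proof of both statements, using no ramification theory. We expand the zeros of the iterate as power series around a map with one finite critical point, and we obtain the required transpositions by exchanging two of the variables.
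\end{abstract}

\maketitle

\section{Introduction}

The zeros of the iterates $f,f^2,f^3,\ldots$ of a rational function $f$ form a tree on which the Galois groups of these iterates act. The first general result on this action is due to Odoni \cite{odoni}, who showed that for a generic polynomial in characteristic $0$ every automorphism of the tree occurs. Juul \cite{Juul}, building in part on an unpublished manuscript of Odoni, extended this to positive characteristic and to rational functions. Our purpose is to give an elementary proof of the full result.

Fix a field $k$ of characteristic $p\geq 0$ and an integer $d>1$. With independent indeterminates $\mathbf{s}=(s_0,\ldots,s_{d-1})$ and $\mathbf{u}=(u_0,\ldots,u_d)$ as coefficients, the \textit{generic monic polynomial} and the \textit{generic rational function} of degree $d$ are
\[
\fG(x)=x^d+s_{d-1}x^{d-1}+\dots+s_0,\qquad
\Phi(x)=\frac{x^d+s_{d-1}x^{d-1}+\dots+s_0}{u_dx^d+u_{d-1}x^{d-1}+\dots+u_0}.
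\]
We write $\Gal(g(x)/K)$ for the Galois group of the extension of $K$ generated by the zeros of $g\in K(x)$, and $[S_d]^n$ for the $n$-th wreath power of $S_d$.

\begin{theorem}[\cite{odoni}; \cite{Juul}, Theorem 1.1]\label{generic}
Let $n\geq 1$. Then
\[
\Gal(\Phi^n(x)/k(\mathbf{s},\mathbf{u}))\cong[S_d]^n.
\]
If $(d,p)\neq(2,2)$, then also $\Gal(\fG^n(x)/k(\mathbf{s}))\cong[S_d]^n$.
\end{theorem}

The proof in \cite{Juul} specializes to a map $\varphi$ for which $\varphi^n(x)-t$ already has group $[S_d]^n$ over $\overline{k}(t)$. A criterion for this is proved using discriminants and inertia groups. To apply it, one shows case by case that there are polynomials whose critical points have ramification index $2$ and disjoint orbits, and one obtains the group $S_d$ at the first level from the Riemann--Hurwitz formula or from indecomposability. Later criteria of this kind cover even degree with $p\neq2$ \cite{Kadets} and tamely ramified maps with $d\geq3$ \cite{Juul2}. For polynomials with $d\geq 3$, Palimar \cite{Palimar} proposes an argument by linear disjointness, but infers the disjointness from pairwise intersections, which do not suffice in general.

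We do not need a special map with a large Galois group. Let $f$ be $\fG$ or $\Phi$, and move a zero $y$ of $f^{n-1}$ to the origin. The zeros of the resulting map $h$, together with the coefficients of its denominator, are independent variables from which $y$ and $f$ can be recovered. So exchanging two zeros of $h$ fixes $f$. We expand these variables around a map $\varphi$ for which the two zeros coincide. By Hensel's lemma, the zeros of $f^n$ that do not lie above $y$ become power series which the exchange leaves unchanged. Thus the exchange is a transposition in the Galois group, and the theorem follows by counting. When $p\nmid d$, we can simply take $\varphi(x)=(x-c)^d$.

Several of the ideas are borrowed. Conjugation by a translation is used in \cite{Juul}. Isolating one vertex of the tree by means of an infinite critical orbit is the idea behind the ``disjoint ramification'' of \cite{JKMT} and \cite{Juul}. The reduction to transpositions of zeros with the same image appears in \cite[Section 2]{Specter}, and it is classical to obtain a transposition by letting two solutions come together; see \cite{Harris}. What we add is the use of the zeros of $h$ as coordinates. The transposition then comes from a symmetry of the coordinates, so $\varphi$ may have a single finite critical point of high multiplicity, and it does not matter whether the ramification is tame or wild.

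Section \ref{preliminaries} contains the preliminaries, and Theorem \ref{generic} is proved in Section \ref{Generic}. Only basic field theory is assumed.

\section{Preliminaries}\label{preliminaries}

\subsection{Wreath Products}\label{wreath}

The group $[S_d]^n$ is the automorphism group of the complete $d$-ary rooted tree of height $n$, and its order is $(d!)^{1+d+\dots+d^{n-1}}$. Suppose that $f\in K(x)$ has degree $d$ and that $f^n$ has $d^n$ distinct zeros in $\overline{K}$. We obtain such a tree by placing the zeros of $f^m$ at level $m$, for $0\leq m\leq n$, and joining each vertex $\alpha$ at level $m\geq1$ to $f(\alpha)$ at level $m-1$. Here $f^0(x)=x$. Galois automorphisms commute with $f$, so $\Gal(f^n(x)/K)$ embeds in $[S_d]^n$.

\subsection{Power Series}\label{series}

Let $c$ be transcendental over $k$, and let $\Omega$ be an algebraic closure of $k(c)$. For $N\geq 1$, put $R=\Omega[[\eps_1,\ldots,\eps_N]]$, and let $\pi:R\to\Omega$ send a power series to its constant term. We apply $\pi$ to polynomials coefficientwise.

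\begin{lemma}[Hensel's lemma]\label{hensel}
Let $F\in R[x]$, and let $a\in\Omega$ be a simple root of $\pi(F)$. Then $F$ has exactly one root in $R$ with constant term $a$.
\end{lemma}

\begin{proof}
Write $w=a+w_1+w_2+\cdots$ with $w_j$ homogeneous of degree $j$. The constant term of $F(w)$ is $0$. For $j\geq1$, its part of degree $j$ is $\pi(F)'(a)\,w_j$ plus terms that depend only on $F,a,w_1,\ldots,w_{j-1}$. Since $\pi(F)'(a)\neq0$, the equation $F(w)=0$ can be solved for $w_1,w_2,\ldots$ in turn, and in only one way.
\end{proof}

\subsection{Maps with One Finite Critical Point}

We will expand around the following map.

\begin{lemma}\label{model}
There are coprime $P_0,Q_0\in\Omega[x]$, with $P_0$ monic of degree $d$, $\deg Q_0<d$, and $Q_0=1$ unless $(d,p)=(2,2)$, such that the following hold for $\varphi=P_0/Q_0$:
\begin{enumerate}
\item $(x-c)^2$ divides $P_0$;
\item for every nonzero $a\in\Omega$, the polynomial $P_0-aQ_0$ has $d$ distinct roots;
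\item the points $0,\varphi(0),\varphi^2(0),\ldots$ are finite and distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\varphi$ by the table below. The first row includes $p=0$, and in the last row $Q_0=(x-1)/c$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & \varphi(x) & \varphi'(x)\\ \hline
p\nmid d & (x-c)^d & d(x-c)^{d-1}\\
p\mid d,\ d\geq3 & (x-c)^{d-1}(x-1) & (1-c)(x-c)^{d-2}\\
p=d=2 & c(x-c)^2/(x-1) & c(x-c)^2/(x-1)^2
\end{array}
\]
Property (1) is clear. A multiple root of $P_0-aQ_0$ is a zero of $\varphi'$, so it equals $c$, and then $a=\varphi(c)=0$. This gives (2).

For (3), define the degree of a nonzero element of $k(c)$ to be the degree in $c$ of its numerator minus that of its denominator. In the three rows, $\varphi(0)$ has degree $d$, $d-1$ and $3$ respectively, which is always at least $2$. If $w\in k(c)$ has degree $e\geq2$, then $\varphi(w)$ is finite and has degree $de$, $de$ and $e+1$ respectively. So the degrees of $\varphi(0),\varphi^2(0),\ldots$ strictly increase.
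\end{proof}

\section{Generic Polynomials and Generic Rational Functions}\label{Generic}

We treat the two parts of Theorem \ref{generic} together. Let $(f,K,N)$ be either
\[
(\fG,\ k(\mathbf{s}),\ d)\qquad\text{or}\qquad(\Phi,\ k(\mathbf{s},\mathbf{u}),\ 2d+1),
\]
and in the first case assume that $(d,p)\neq(2,2)$. Thus $N$ is the transcendence degree of $K$ over $k$.

All zeros of $f^n$ are finite. Indeed, clearing denominators at each step writes $f^n$ as a quotient of two polynomials in $k[\mathbf{s},\mathbf{u}][x]$ of degree at most $d^n$, and the numerator becomes $x^{d^n}$ when every $s_i$ is set to $0$. So the numerator has degree exactly $d^n$, and $f^n(\infty)\neq0$. Let $K_n\subseteq\overline{K}$ be the field generated over $K$ by the zeros of $f^n$.

Now let $n\geq1$, let $y$ be any zero of $f^{n-1}$, and put
\[
h(x)=f(x+y)-y.
\]
Then $h^j(x)=f^j(x+y)-y$ for all $j\geq0$, and in particular
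\begin{equation}\label{recover}
h^{n-1}(0)=-y.
\end{equation}
The map $h$ has degree $d$, and $h(\infty)\neq0$ because $f^n(\infty)\neq0$. So in lowest terms $h=P/Q$, where
\begin{equation}\label{shape}
P(x)=\prod_{i=1}^d(x-\beta_i),\qquad
Q(x)=\begin{cases}
1&\text{if } f=\fG,\\
\sum_{j=0}^d\beta_{d+1+j}\,x^j&\text{if } f=\Phi,
\end{cases}
\end{equation}
for some $\beta_1,\ldots,\beta_N\in\overline{K}$.

\begin{lemma}\label{coordinates}
The field $E$ generated over $k$ by the coefficients of $P$ and $Q$ contains $K(y)$, and $\beta_1,\ldots,\beta_N$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
By \eqref{recover} we have $y\in E$, so $f(x)=h(x-y)+y$ lies in $E(x)$. The expression of $f$ in lowest terms with monic numerator is unique, so its coefficients lie in $E$. Hence $K(y)\subseteq E\subseteq k(\beta_1,\ldots,\beta_N)$, and the last field has transcendence degree at least $N$ over $k$.
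\end{proof}

In particular, $y$ has $d$ distinct preimages $y+\beta_1,\ldots,y+\beta_d$ under $f$. By induction on $n$, the iterate $f^n$ has $d^n$ distinct zeros, so $K_n/K$ is Galois.

\begin{proposition}\label{transposition}
For any two distinct points $\alpha,\alpha'\in f^{-1}(y)$, some element of $\Gal(K_n/K)$ exchanges $\alpha$ and $\alpha'$ and fixes all other zeros of $f^n$.
\end{proposition}

\begin{proof}
Number the roots of $P$ so that $\alpha=y+\beta_1$ and $\alpha'=y+\beta_2$. Let $\varphi=P_0/Q_0$ be as in Lemma \ref{model}. We can choose $b_1,\ldots,b_N\in\Omega$, with $b_1=b_2=c$, so that replacing each $\beta_i$ by $b_i$ in \eqref{shape} gives $P_0$ and $Q_0$. Let $L$ be the field of fractions of $R=\Omega[[\eps_1,\ldots,\eps_N]]$. By Lemma \ref{coordinates}, the assignment
\[
\beta_i\longmapsto b_i+\eps_i\qquad(1\leq i\leq N)
\]
defines a $k$-embedding of $k(\beta_1,\ldots,\beta_N)$ in $L$. We extend it to an embedding of $\overline{K}$ in $\overline{L}$ and treat this as an inclusion. Then $P,Q\in R[x]$, with $\pi(P)=P_0$ and $\pi(Q)=Q_0$.

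Let $\tau$ be the automorphism of $R$, and of $L$, that exchanges the variables $\eps_1$ and $\eps_2$. Since $b_1=b_2$, it exchanges $\beta_1$ and $\beta_2$ and fixes the other $\beta_i$. So it fixes the coefficients of $P$ and $Q$, and by Lemma \ref{coordinates} it is the identity on $K(y)$. Let $A\subseteq R$ be the ring of power series fixed by $\tau$. We claim:
\begin{itemize}
\item[$(*)$] If $w\in A$ and $\pi(w)\neq0$, then $h^{-1}(w)\subseteq A$, and $\pi$ maps $h^{-1}(w)$ bijectively onto $\varphi^{-1}(\pi(w))$.
\end{itemize}
Indeed, $\pi(P-wQ)=P_0-\pi(w)Q_0$ has $d$ simple roots by Lemma \ref{model}(2). By Lemma \ref{hensel}, each is the constant term of a unique root of $P-wQ$ in $R$, and these $d$ roots make up $h^{-1}(w)$. Since $\tau$ fixes $P-wQ$ and preserves constant terms, uniqueness shows that it fixes each of them. This proves $(*)$.

We now climb the tree. Let $Z_j=h^{-j}(-y)$, so that $y+Z_j$ is the set of zeros of $f^j$, and let $a=\varphi^{n-1}(0)$. We show by induction that, for $0\leq j\leq n-1$,
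\begin{equation}\label{levels}
Z_j\subseteq A,\quad\text{and $\pi$ maps $Z_j$ bijectively onto $\varphi^{-j}(a)$.}
\end{equation}
The orbit of $0$ under $\varphi$ contains no root of $Q_0$, by Lemma \ref{model}(3). So in computing $h(0),h^2(0),\ldots$ we divide only by units of $R$, and $-y=h^{n-1}(0)$ is an element of $A$ with constant term $a$. This is the case $j=0$. If \eqref{levels} holds for some $j<n-1$, then $0\notin\varphi^{-j}(a)$, again by Lemma \ref{model}(3). Thus $(*)$ applies to every element of $Z_j$, which gives \eqref{levels} for $j+1$.

By \eqref{recover} we have $0\in Z_{n-1}$. Since $\pi$ is injective on $Z_{n-1}$, every other element of $Z_{n-1}$ has nonzero constant term, so its preimages under $h$ lie in $A$ by $(*)$. The remaining elements of $Z_n$ are the preimages $\beta_1,\ldots,\beta_d$ of $0$. Hence $Z_n\subseteq R$, and $\tau$ acts on $Z_n$ as the transposition of $\beta_1$ and $\beta_2$. Therefore $K_n=K(y+Z_n)$ lies in $L$, and the restriction of $\tau$ to $K_n$ is the required element.
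\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The zeros of $f^{n-1}$ are the images under $f$ of the zeros of $f^n$. So $K_{n-1}\subseteq K_n$, and the transpositions of Proposition \ref{transposition} are the identity on $K_{n-1}$, because $f(\alpha)=f(\alpha')$. As $y$, $\alpha$ and $\alpha'$ vary, they generate a direct product of $d^{n-1}$ copies of $S_d$. Thus $[K_n:K_{n-1}]\geq(d!)^{d^{n-1}}$ for every $n\geq1$. Since $K_0=K$, we get
\[
[K_n:K]\geq(d!)^{1+d+\dots+d^{n-1}}=\#[S_d]^n,
\]
so the embedding of $\Gal(f^n(x)/K)$ in $[S_d]^n$ from Section \ref{wreath} is an isomorphism.
\end{proof}

\begin{remark}
The hypothesis $(d,p)\neq(2,2)$ for $\fG$ was used only to have $Q_0=1$ when choosing the $b_i$. It cannot be removed: in that case the Galois group of $\fG^n(x)$ has order $2^{2n-1}$ \cite[Section 5.2]{Juul}, which is less than $\#[S_2]^n$ for $n\geq3$.
\end{remark}

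\end{document}
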